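# The oracle property of Bayesian GMM without empirical processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Jiang proved that the Bayesian GMM quasi-posterior selects the true model and is asymptotically normal on it. We give a short, self-contained proof. All estimates are made at one parameter value at a time and then integrated, so the entropy assumption is not needed. We also settle a difficulty with growing dimension. The printed assumptions force the dimension to stay bounded, and under the natural readings that let it grow, the statement is false. Our argument gives a necessary and sufficient condition for the oracle property in growing dimension, and a corrected theorem in which no added hypothesis can be dropped.

## 1. Statements

### 1.1 Setting

Let $D_1,\dots,D_n$ be i.i.d. copies of $D$. Let $g(D,\theta)\in\mathbb R^m$, $\theta\in\Theta\subseteq\mathbb R^p$, be jointly measurable, with sample mean $\bar g(\theta)$. Everything except named constants may depend on $n$.

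A model is a set $M\subseteq\{1,\dots,p\}$. It has prior probability $\pi_M$ and a prior density $f_M$ on $\Theta\cap\mathbb R^M$, where $\mathbb R^M$ is the coordinate subspace. The quasi-posterior $q$ is the prior reweighted by
$$\ell=\exp\{-\tfrac n2\,\bar g(\theta)^\top V_n^{-1}\bar g(\theta)\}$$
and normalized. The positive definite matrix $V_n$ may depend on the data.

Let $M_0$ be the support of the true value $\theta_0$. For $M\supseteq M_0$ write $d=|M|-|M_0|$. Put
$$\Delta(D,\theta)=g(D,\theta)-g(D,\theta_0),\qquad \sigma(\theta)^2=\sup_{\|\eta\|=1}E\,(\eta^\top\Delta(D,\theta))^2 .$$
"Locally" means uniformly over $\|\theta-\theta_0\|\le L\sqrt{p/n}$, for each fixed $L$.

Here are Assumptions 1–8 of Li and Jiang [LJ], with constants $K\ge1$, $\delta>0$ and $\alpha\in(0,1]$. Brackets mark the clauses that Theorems 2 and 3 will not need.

- **A1.** $Eg(D,\theta_0)=0$, and $\Theta$ contains a neighbourhood of $\theta_0$. [$\Theta$ is compact, connected, and contained in a ball of fixed radius $R$.]
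- **A2.** $p\le m\le Kp$, $\;p^4\ln^2n/n\to0$, and $p^{2+\alpha}\ln n/n^\alpha\to0$.
- **A3.** $\beta=\min_{j\in M_0}|\theta_{0j}|$ satisfies $n\beta^2/(p\ln n)\to\infty$. [$\beta=O(1)$.]
- **A4.** On $\Theta$ we have $\sigma(\theta)\le K(\sqrt p\,\|\theta-\theta_0\|)^\alpha$ and $\|\Delta(D,\theta)\|\le F(D)$, where $EF^2\le K^2p$. [The class $\{\eta^\top\Delta(\cdot,\theta):\|\eta\|=1,\theta\in\Theta\}$ has $L_2$ metric entropy $O(p\ln(n/\epsilon))$ at scale $\epsilon\|F\|_2$.]
- **A5.** $\|Eg(D,\theta)\|\ge\delta\min(1,\|\theta-\theta_0\|)$ on $\Theta$. With $G=\nabla_\theta Eg(D,\theta_0)$, the spectrum of $G^\top G$ lies in $[1/K,K]$. Locally, $Eg(D,\theta)$ has a second derivative of norm $O(\sqrt p)$.
- **A6.** The spectrum of $V=\operatorname{Var}g(D,\theta_0)$ lies in $[1/K,K]$, and so does that of $V_n$ with probability tending to one. [$\|V_n-V\|=o_P(1)$.]
- **A7.** $f_M\le K$ for all $M$. Uniformly in $M\supseteq M_0$, we have $f_M(\theta)/f_M(\theta_0)\to1$ locally on $\mathbb R^M$, $\;f_M(\theta_0)\ge K^{-|M|}$, and $K^{-d}\le f_M(\theta_0)/f_{M_0}(\theta_0)\le K^d$.
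- **A8.** (i) $\max_{M\supsetneq M_0}(\pi_M/\pi_{M_0})(p/\sqrt n)^d\to0$. (ii) $\pi_M/\pi_{M_0}\le n^{Kp}$ for $M\not\supseteq M_0$.

As in [LJ, Lemma A.3], the neighbourhood in A1 is understood to contain each ball $\|\theta-\theta_0\|\le L\sqrt{p/n}$ for large $n$. The envelope $F$ is described in [LJ] as "almost surely bounded in $L_2$ norm". A4 takes the weaker reading of this phrase.

For $M\supseteq M_0$, let $G_M$ consist of the columns of $G$ indexed by $M$, and put $J_M=G_M^\top V_n^{-1}G_M$. Let $N_M$ be the normal law on $\mathbb R^M$ with mean $\theta_0-J_M^{-1}G_M^\top V_n^{-1}\bar g(\theta_0)$ and covariance $J_M^{-1}/n$.

**Theorem 1** ([LJ, Theorem 1]). *Under A1–A8, in probability,*
$$\text{(i)}\quad q(M_0)\to1,\qquad\qquad\text{(ii)}\quad d_{TV}(q,N_{M_0})\to0 .$$

### 1.2 Earlier work

For a single model, asymptotic normality of such quasi-posteriors is due to Chernozhukov and Hong [CH] and, in growing dimension, to Belloni and Chernozhukov [BC].

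The only proof of Theorem 1 that I know is the original one. It has six lemmas and treats the true, overfitted and underfitted models separately. It imports from [BC] a uniform empirical-process bound and a uniform localization estimate.

Jiang and Li [JL] later showed in general that (i) reduces (ii) to the corresponding statement within the true model. Both of these inputs still have to be proved. The recent oracle theorem of Li and Lu [LL] concerns generalized linear models with concave log-likelihoods, and does not cover general moment conditions.

### 1.3 What is new

The proof below makes two simplifications.

1. **No supremum over $\theta$ of a random quantity is estimated.** A tangent-plane bound makes the GMM exponent linear in the observations. One elementary inequality at fixed $\theta$, followed by Tonelli's theorem, then replaces the empirical-process theory.
2. **All models are treated at once.** We compare two measures on $\mathbb R^p$. Both (i) and (ii) follow from that comparison.

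To state the comparison, put $Z=\sqrt n\,\bar g(\theta_0)$ and, for $M\supseteq M_0$,
$$\ell_0(u)=e^{-\frac12(Z+Gu)^\top V_n^{-1}(Z+Gu)},\qquad I_M=\int_{\mathbb R^M}\ell_0(u)\,du,$$
$$t_M=\frac{\pi_Mf_M(\theta_0)\,I_M}{\pi_{M_0}f_{M_0}(\theta_0)\,I_{M_0}}\;n^{-d/2},\qquad T=\sum_{M\supsetneq M_0}t_M .$$

For unbounded $p$ we use two further conditions.

- **B1.** $F\le K\sqrt p$ almost surely. This is the stronger reading of the envelope assumption.
- **B2.** $p\,\sigma(\theta)\to0$ locally. This follows from A2 and A4 if $\alpha=1$. It follows for any $\alpha$ if the bound on $\sigma$ in A4 holds without the factor $\sqrt p$.

**Theorem 2.** *Assume A1–A8 without the bracketed clauses, and allow $\int f_M\le1$. Suppose that $p$ is bounded, or that B1 and B2 hold. Then, in probability,*
$$d_{TV}\Big(q,\ \frac1{1+T}\sum_{M\supseteq M_0}t_MN_M\Big)\to0 .$$
*Hence each of (i) and (ii) is equivalent to $T=o_P(1)$.*

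Section 2 proves Theorems 2 and 1. Sections 3 and 4 concern growing dimension only, and are not needed for Theorem 1.

Integrating pointwise bounds is a classical way to prove posterior concentration; see Syring and Martin [SM] for additive losses. Here it is applied to a non-additive criterion, and also yields the normal approximation. Gaussian mixture approximations over models appear in Castillo, Schmidt-Hieber and van der Vaart [CSV] for linear regression.

## 2. The proof

Use the coordinate $u=\sqrt n(\theta-\theta_0)$, and write
$$y:=\sqrt n\,\bar g(\theta)=Z+\mu(u)+w(u),$$
where
$$\mu(u)=\sqrt n\,Eg(D,\theta),\qquad w(u)=\frac1{\sqrt n}\sum_i\big(\Delta(D_i,\theta)-E\Delta(D,\theta)\big).$$

Let $S=n^{-1}\sum_iF(D_i)^2\,\mathbf 1\{F(D_i)>K\sqrt p\}$. Under B1 we have $S=0$, and for bounded $p$ we have $ES=O(1)$. Also $E\|Z\|^2=\operatorname{tr}V\le K^2p$. So the event
$$\mathcal E=\{\|Z\|\le a\sqrt p,\quad S\le a,\quad \operatorname{spec}V_n\subseteq[1/K,K]\}$$
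satisfies $\lim_{a\to\infty}\liminf_nP(\mathcal E)=1$.

Fix $a$, then a large $L$, then $\varepsilon\in(0,1)$, and take $n$ large. Let $U=\{u:\|u\|\le L\sqrt p\}$. The positive constants $c,C$ may change from line to line. They may depend on $a$, but not on $n$, $L$ or $\varepsilon$. The constant $C_L$ may also depend on $L$. For measures, $\|\cdot\|$ is the total variation norm.

### Step 1. An inequality at a fixed parameter

*For $\theta\in\Theta$ and nonrandom $b\in\mathbb R^m$ with $\|b\|\le K^{-1}\sqrt{n/p}$,*
$$E\exp\{b^\top w(u)-\|b\|^2S\}\le\exp\{\|b\|^2\sigma(\theta)^2\}.\tag{1}$$

For every real $x$,
$$\exp\big(x-x^2\mathbf 1\{|x|>1\}\big)\le1+x+x^2 .$$
This is standard for $|x|\le1$. For $|x|>1$, the number $1$ lies between the two sides.

Apply it to $x_i=b^\top\Delta(D_i,\theta)/\sqrt n$. The expectation of the right side is at most $\exp(Ex_i+Ex_i^2)$. By independence,
$$E\exp\Big\{\sum_i(x_i-Ex_i)-\sum_ix_i^2\mathbf 1\{|x_i|>1\}\Big\}\le e^{\|b\|^2\sigma^2}.$$
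The first sum is $b^\top w(u)$. The second is at most $\|b\|^2S$, because $|x_i|>1$ implies $F(D_i)>K\sqrt p$. This proves (1).

### Step 2. The prior and its flat version

For $M\supseteq M_0$ put $\omega_M=\gamma\,\pi_Mf_M(\theta_0)n^{-|M|/2}$, with $\gamma$ chosen so that $\sum\omega_M=1$. Define two nonrandom measures:
$$\Pi=\gamma\cdot(\text{prior of }u),\qquad\Lambda=\sum_{M\supseteq M_0}\omega_M\,\mathrm{Leb}_{\mathbb R^M}.$$
Normalizing $\ell\,\Pi$ gives $q$. By completing the square, normalizing $\ell_0\Lambda$ gives the mixture in Theorem 2. With $I=\int\ell_0\,d\Lambda$, it therefore suffices to prove
$$\|\ell\,\Pi-\ell_0\Lambda\|/I=o_P(1).\tag{2}$$

By A7 and A8(ii), each of the $2^p$ components of $\Pi$ has mass at most $\gamma\pi_M\le n^{Cp}$. A component with $M\supseteq M_0$ has density $\omega_Mf_M(\theta)/f_M(\theta_0)\le C^p\omega_M$. Every other component lives on $\{\|u\|^2\ge n\beta^2\}$, and $n\beta^2\gg p\ln n$ by A3. Hence, for each fixed $c>0$,
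$$\Pi=(1+o(1))\Lambda\ \text{ uniformly on }U,\qquad\|\Pi\|\le n^{Cp},\qquad\int e^{-c\|u\|^2}d(\Pi+\Lambda)\le C^p.\tag{3}$$
On $\mathcal E$ we have $\ell_0\ge e^{-Cp-C\|u\|^2}$. Since $\sum\omega_M=1$,
$$I\ge C^{-p}\quad\text{on }\mathcal E.\tag{4}$$

### Step 3. Outside $U$

Fix $\theta\in\Theta$ with $u\notin U$. Put $r=\min(\|u\|,\sqrt n)\ge L\sqrt p$ and $\kappa=1+pr^2/n$.

By A5, $\|\mu\|\ge\delta r$. By A4, $\sigma^2\le K^2\kappa$: use the bound on $\sigma$ if $\|u\|\le\sqrt n$, and $\sigma^2\le EF^2$ otherwise. As $L$ is large, $\|Z\|\le\delta r/2$ on $\mathcal E$.

On $\mathcal E$, the inequality $\|y-Kb\|^2\ge0$ gives the tangent-plane bound
$$\ell\le e^{-\|y\|^2/(2K)}\le e^{-b^\top y+K\|b\|^2/2}.$$
Take $b=s\mu/\|\mu\|$, where $s=c_0r/\kappa$ and $c_0$ is a small constant. Since $r/\kappa\le\frac12\sqrt{n/p}$, we may apply (1) to $-b$. This gives
$$E[\ell;\mathcal E]\le\exp\{-s\delta r/2+(K/2+a+K^2\kappa)s^2\}\le e^{-cr^2/\kappa}.$$
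Now $r^2/\kappa\ge\frac12\min(\|u\|^2,n/p)$, so
$$E[\ell;\mathcal E]\le e^{-c\|u\|^2}+e^{-cn/p}.$$
Also $\ell_0\le e^{-c\|u\|^2}$ on $\mathcal E$ for every $u\notin U$, because $\|Z\|\le\|Gu\|/2$ there.

Outside $U$ we have $e^{-c\|u\|^2}\le e^{-cL^2p/2}e^{-c\|u\|^2/2}$. Tonelli's theorem, (3) and (4) therefore give
$$E\Big[\frac1I\Big(\int_{U^c}\ell\,d\Pi+\int_{U^c}\ell_0\,d\Lambda\Big);\mathcal E\Big]\le\big(Ce^{-cL^2/2}\big)^p+n^{Cp}e^{-cn/p}.\tag{5}$$
The last term tends to zero by A2.

### Step 4. Inside $U$

Call $u\in U$ *bad* if $\|w(u)\|>\varepsilon/\sqrt p$. We claim that
$$\sup_{u\in U}P(u\text{ is bad})^{1/p}\to0.\tag{6}$$

For bounded $p$ this is Chebyshev's inequality, since $E\|w(u)\|^2\le m\sigma^2\to0$ uniformly on $U$.

Under B1 and B2, take a $\frac12$-net of the unit sphere of $\mathbb R^m$ with at most $5^m$ points $\eta$, so that $\|w\|\le2\max_\eta\eta^\top w$. Fix $k>0$. Since $p^4/n\to0$, we may apply (1) with $S=0$ and $b=kp^{3/2}\eta$. Markov's inequality gives
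$$P(u\text{ is bad})^{1/p}\le5^K\exp\{-k\varepsilon/2+k^2(p\sigma)^2\}.$$
As $p\sigma\to0$ and $k$ is arbitrary, (6) follows.

By Taylor's theorem and A5, uniformly on $U$,
$$\|\mu(u)-Gu\|\le C_Lp^{3/2}/\sqrt n=o(p^{-1/2}).$$
So on $\mathcal E$, at a point that is not bad,
$$\|y-(Z+Gu)\|\le2\varepsilon/\sqrt p,\qquad\|Z+Gu\|\le C_L\sqrt p .$$
It follows that $|\ln(\ell/\ell_0)|\le C_L\varepsilon$ there. At bad points we use only $\ell,\ell_0\le1$. With (3), this gives
$$\Big|\ell\,\frac{d\Pi}{d\Lambda}-\ell_0\Big|\le C_L\varepsilon\,\ell_0+2\cdot\mathbf 1\{u\text{ is bad}\}\qquad\text{on }\mathcal E,\text{ for }u\in U.$$
By (3), $\Lambda(U)\le C_L^p$. Tonelli's theorem, (4) and (6) give
$$E\Big[\frac1I\int_U\Big|\ell\,\frac{d\Pi}{d\Lambda}-\ell_0\Big|\,d\Lambda;\mathcal E\Big]\le C_L\varepsilon+C_L^p\sup_{u\in U}P(u\text{ is bad})=C_L\varepsilon+o(1).\tag{7}$$

### Conclusion

**Proof of Theorem 2.** Add (5) and (7). Let $n\to\infty$, then $\varepsilon\to0$, then $L\to\infty$. Thus the left side of (2) tends to zero in mean on $\mathcal E$. Since $a$ is arbitrary, (2) holds.

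The $N_M$ are mutually singular. So the mixture gives mass $T/(1+T)$ to the models other than $M_0$, and this is also its distance from $N_{M_0}$. The last assertion follows. ∎

**Proof of Theorem 1.** Apply A1 and A7 to the full model $M$:
$$1=\int_\Theta f_M\le K\,\frac{\pi^{p/2}R^p}{\Gamma(p/2+1)}.\tag{8}$$
The right side tends to zero as $p\to\infty$, so $p$ is bounded and Theorem 2 applies.

On $\mathcal E$ we have $c\le I_M\le C$ for all $M\supseteq M_0$. By A7 and A8(i), the boundedly many terms of $T$ tend to zero uniformly on $\mathcal E$. Hence $T=o_P(1)$. ∎

## 3. Growing dimension

Li and Jiang intend $p$ to grow, which (8) forbids. Their discussion and simulations suggest two ways around this. One can drop the bound on the radius of $\Theta$, or restrict the prior densities to $\Theta$ without renormalizing them. Theorem 2 covers both readings.

Section 4 shows that under either reading, A1–A8 no longer imply the oracle property. The original argument has two corresponding gaps. Its Lemma A.5 uses a chi-square limit for one model as a bound uniform over all models. Its Lemma A.1 omits the factor $p^{\alpha/2}$ present in A4.

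Together with B1 and B2, the following conditions repair the statement.

- **B3.** $E\|g(D,\theta_0)\|^4=O(p^2)$.
- **B4.** $\|V_n-V\|=O_P\big((p\ln(ep))^{-1/2}\big)$.
- **B5.** A8(i) holds with $p\sqrt{\ln(ep)}$ in place of $p$.

B3 holds if the coordinates have bounded fourth moments. B4 holds at the usual rate $\|V_n-V\|=O_P(p/\sqrt n)$. By A2, B5 holds whenever $\pi_M/\pi_{M_0}\le(Cp)^d$, which covers all three model priors in [LJ, Supplement, Part 4].

**Theorem 3.** *Assume A1–A8 without the bracketed clauses, allow $\int f_M\le1$, and assume B1–B5. Then (i) and (ii) hold.*

The proof bounds a fractional moment of the posterior odds, a device also used in [LL].

**Proof.** By Theorem 2 we must show $T=o_P(1)$. Put $\tau=1/(6\ln(ep))$.

*Reduction to nonrandom projections.* For positive definite $W$, let $P_M(W)$ be the orthogonal projection onto the range of $W^{-1/2}G_M$. Then $Q_M(W)=P_M(W)-P_{M_0}(W)$ is a projection of rank $d$. Put $\chi_M(W)=\|Q_M(W)W^{-1/2}Z\|$. With probability tending to one, Gaussian integration gives
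$$\frac{I_M}{I_{M_0}}=(2\pi)^{d/2}\Big(\frac{\det J_{M_0}}{\det J_M}\Big)^{1/2}e^{\chi_M(V_n)^2/2}\le C^de^{\chi_M(V_n)^2/2}.$$
The inequality holds because $\det J_M/\det J_{M_0}$ is the determinant of a $d\times d$ Schur complement with eigenvalues at least $K^{-2}$.

Inversion and square root are Lipschitz in operator norm, with dimension-free constants, on symmetric matrices with spectrum in a fixed compact subset of $(0,\infty)$. So by B4,
$$\max_M|\chi_M(V_n)-\chi_M(V)|=O_P(\|V_n-V\|\,\|Z\|)=O_P(\sqrt\tau).$$
Write $\chi_M=\chi_M(V)$. Since $(x+z)^2\le(1+\tau)x^2+(1+1/\tau)z^2$, we get $\chi_M(V_n)^2\le(1+\tau)\chi_M^2+O_P(1)$ uniformly in $M$. By A7 and B5,
$$T\le o_P(1)\,T',\qquad T'=\sum_{M\supsetneq M_0}(C\sqrt\tau/p)^d\,e^{(1+\tau)\chi_M^2/2}.$$

*Tightness of $T'$.* Put $Y_i=V^{-1/2}g(D_i,\theta_0)$ and $\Sigma=n^{-1}\sum Y_iY_i^\top$. By B3, the Frobenius norm satisfies $E\|\Sigma-\mathrm{Id}\|_{\rm F}^2=O(p^2/n)=o(\tau^2)$. So the event $\mathcal F=\{\|\Sigma\|\le1+3\tau\}$ has probability tending to one.

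We use Delyon's inequality [D], $e^{x-x^2/6}\le1+x+x^2/3$. To check it, note that the logarithm of the right side divided by the left vanishes at $0$ and has derivative $x^3/(9+9x+3x^2)$, which has the sign of $x$.

Apply it to $x=b^\top Y_i/\sqrt n$ and use independence. For every $b$,
$$E\exp\{b^\top V^{-1/2}Z-b^\top\Sigma b/6\}\le e^{\|b\|^2/3},\qquad\text{so}\qquad E\big[e^{b^\top V^{-1/2}Z};\mathcal F\big]\le e^{(1+\tau)\|b\|^2/2}.$$
Let $\rho=1-3\tau\in[\frac12,1)$. Averaging over $b\sim N(0,\rho(1+\tau)Q_M(V))$ gives
$$E\big[e^{\rho(1+\tau)\chi_M^2/2};\mathcal F\big]\le\big(1-\rho(1+\tau)^2\big)^{-d/2}\le\tau^{-d/2}.$$
The map $x\mapsto x^\rho$ is subadditive, and $(p/\sqrt\tau)^{3\tau}$ is bounded. Hence
$$E[(T')^\rho;\mathcal F]\le\sum_{M\supsetneq M_0}(C\sqrt\tau/p)^{\rho d}\tau^{-d/2}\le\sum_{M\supsetneq M_0}(C/p)^d\le e^C .$$
So $T'=O_P(1)$. ∎

## 4. None of B1–B5 can be dropped

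Let $p=\lfloor n^{0.19}\rfloor$ and $f_M=4^{-|M|}$ on $\Theta\cap\mathbb R^M$. Take $\Theta$ to be the cube $[-2,2]^p$ for the first reading in Section 3, or the ball of radius $2$ about the origin for the second. Unless stated otherwise, $\pi_M$ is uniform, $V_n=\mathrm{Id}$, $\alpha=1$ and $X\sim N(0,\mathrm{Id}_p)$. Auxiliary random variables are independent.

Each example satisfies A1–A8 in the chosen reading, and all of B1–B5 but one. The entropy condition holds because the functions $\eta^\top\Delta(\cdot,\theta)$ lie in a union of at most $n+1$ linear spaces of dimension at most $p+1$.

In the first three examples, $\theta_0=e_1$ and $g=X+\theta-\theta_0$, so Theorem 2 applies. When $V_n=\mathrm{Id}$,
$$t_{\{1,j\}}=\frac{\sqrt{2\pi}}{4\sqrt n}\;\frac{\pi_{\{1,j\}}}{\pi_{\{1\}}}\;e^{Z_j^2/2}\qquad(j\ge2).\tag{9}$$
We show that $T\ne o_P(1)$, so both (i) and (ii) fail.

**Without B5.** Let $\pi_M\propto\big(\sqrt n/(p\sqrt{\ln p})\big)^{|M|}$, which satisfies A8. The independent variables $e^{Z_j^2/2}\mathbf 1\{Z_j^2\le\ln p\}$ lie in $[0,\sqrt p]$ and have mean $\sqrt{(2/\pi)\ln p}$. By Chebyshev's inequality their sum is $(1+o_P(1))\,p\sqrt{(2/\pi)\ln p}$. So (9) gives $T\ge\frac12-o_P(1)$. In particular, the factor $\sqrt{\ln(ep)}$ in B5 is sharp.

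**Without B3.** Let $X$ take each value $\pm\sqrt{np}\,e_j$ with probability $1/(2np)$, and be $0$ otherwise. Then $V=\mathrm{Id}$. With probability tending to $1/e$, exactly one observation is nonzero and its index $j$ is not $1$. On that event $Z_j^2=p$, so $T\ge cn^{-1/2}e^{p/2}\to\infty$.

**Without B4.** Let $\zeta$ be the unit vector along $(0,0,Z_3,\dots,Z_p)$, and set
$$V_n^{-1}=\mathrm{Id}+p^{-1/4}(e_2\zeta^\top+\zeta e_2^\top).$$
Then $\|V_n-V\|\to0$. Completing the square gives (9) for $j=2$, with $Z_2$ replaced by $Z_2+p^{-1/4}\zeta^\top Z=(1+o_P(1))p^{1/4}$. So $T\to\infty$ in probability.

In the last two examples, $\theta_0=p^{-1/2}(1,\dots,1)$, so $M_0$ is the full model. We show that $q(\cdot\mid M_0)$ is not close to $N_{M_0}$, so (ii) fails. Sets are described in the coordinate $u$, and $\Phi$ is the standard normal distribution function.

**Without B2.** Let $X'$ be uniform on $\{\pm1\}^p$. Put $h=(p/\sqrt n)^{1/2}$, $H=\{\|u\|^2\ge p,\ u_1>0\}$, and
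$$g=\big(X+\theta-\theta_0,\ (1+h\mathbf 1_H(u))X'\big)\in\mathbb R^{2p}.$$
On $H$ we have $h^2\le\sqrt p\,\|\theta-\theta_0\|$. So A4 holds with $\alpha=\frac12$ and $F=4\sqrt p$. A2 also holds with this $\alpha$.

Let $Z'$ be the second half of $Z$. Then $\ell=\ell_0$ off $H$, and $\ell\le\ell_0e^{-h\|Z'\|^2}$ on $H$. Here $h\|Z'\|^2=(1+o_P(1))hp\to\infty$.

Under $N_{M_0}$, $u$ is a standard normal vector minus the first half of $Z$. So $\|u\|^2/p\to2$ in probability, and $N_{M_0}(H)=\Phi(-Z_1)+o_P(1)$ is asymptotically uniform on $(0,1)$. The bounds on $\ell$, however, give $q(H\mid M_0)=o_P(1)$.

**Without B1.** Split the cube $H=\{\|u\|_\infty\le3\}$ into cells $H_1,\dots,H_n$ of equal volume. Let $\iota$ be uniform on $\{1,\dots,n\}$. Let $\xi=\pm1$ with probability $1/(2n)$ each, and $\xi=0$ otherwise. Put
$$g=X+\big(1+n\xi\mathbf 1_{H_\iota}(u)\big)(\theta-\theta_0).$$
Then $Eg=\theta-\theta_0$ and $\sigma^2\le2\|\theta-\theta_0\|^2$. The envelope $F=3\sqrt p\,(1+\sqrt n|\xi|)$ has $EF^2\le36p$.

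With probability tending to $1/(2e)$, exactly one $\xi_i$ is nonzero and it equals $-1$. On that event, $\ell=e^{-\|Z\|^2/2}$ on one cell and $\ell=\ell_0$ elsewhere. The integral of $\ell$ over that cell is $n^{-1}6^pe^{-(1+o_P(1))p/2}$, and over the rest it is at most $(2\pi)^{p/2}$. Since $36>2\pi e$, we get $q(H\mid M_0)=1-o_P(1)$ on this event. But $N_{M_0}(H)\le(2\Phi(3)-1)^p\to0$.

## References

- **[BC]** A. Belloni and V. Chernozhukov. On the computational complexity of MCMC-based estimators in large samples. *Ann. Statist.* 37 (2009), 2011–2055.
- **[CH]** V. Chernozhukov and H. Hong. An MCMC approach to classical estimation. *J. Econometrics* 115 (2003), 293–346.
- **[CSV]** I. Castillo, J. Schmidt-Hieber and A. van der Vaart. Bayesian linear regression with sparse priors. *Ann. Statist.* 43 (2015), 1986–2018.
- **[D]** B. Delyon. Exponential inequalities for sums of weakly dependent variables. *Electron. J. Probab.* 14 (2009), 752–779.
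- **[JL]** W. Jiang and C. Li. On Bayesian oracle properties. *Bayesian Anal.* 14 (2019). arXiv:1507.05723.
- **[LJ]** C. Li and W. Jiang. On oracle property and asymptotic validity of Bayesian generalized method of moments. *J. Multivariate Anal.* 145 (2016). arXiv:1405.6693.
- **[LL]** H. Li and X. Lu. Bernstein–von Mises theorem for sparse generalized linear models. arXiv:2605.27137 (2026).
- **[SM]** N. Syring and R. Martin. Gibbs posterior concentration rates under sub-exponential type losses. *Bernoulli* 29 (2023). arXiv:2012.04505.
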